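# Loss of Reflection Positivity on the Moyal Plane at Every Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

This article constructs the Euclidean functional integral of the translation-invariant $\phi^4$ theory on the two-dimensional Moyal plane. Both cutoffs are removed along subsequences, no harmonic term is added, and the mass, the coupling $\lambda>0$ and the noncommutativity $\theta\neq0$ are arbitrary. The limiting measures are then shown to have long-range correlations, carried by dipoles of high momentum. It follows that none of them is reflection positive. The failure occurs for every direction of time, persists for observables arbitrarily far from the line of reflection, and is not cured by subtracting the nonplanar tadpole.

## 1. Introduction

Doplicher, Fredenhagen and Roberts [1] argued that gravity limits the localization of events, and that this limit can be expressed by noncommuting coordinates. Much of the later work on interacting fields inserts the Moyal product $*$ into a Euclidean action. In ordinary field theory, a Euclidean functional integral yields a Hilbert space and a positive Hamiltonian because it is reflection positive [2, 3]. It is therefore important to know whether this property survives when time is one of the noncommuting coordinates.

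Balachandran, Kürkçüoğlu and Vaidya [4] argue that in general it does not. They work in two dimensions and observe that the Euclidean $*$-product differs by a factor of $i$ in its exponent from the continuation of the real-time twist. They leave the functional integral itself untreated, and their observation does not decide its fate. A reflection only reverses the order of the factors in $\phi*\phi*\phi*\phi$, so the action is real and reflection invariant.

There is other evidence for the failure. Gomis and Mehen [5] found violations of the cutting rules in perturbation theory. Bahns [6] showed that twisted free fields do not continue to the usual Euclidean framework. When time commutes, a Wick rotation does exist [7]. Reflection positivity of two-point functions has also been studied in the limit $\theta\to\infty$ of models with a harmonic term [8]. For commutative $\phi^4$ measures with a momentum cutoff, it is known to fail at small coupling [9].

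To settle the question one must first construct the measure, and UV-IR mixing [10] stands in the way even in two dimensions [11]. The constructions known to us, by Wang [12] and by Song, Weber and Wulkenhaar [13], use the harmonic term, which breaks translation invariance. For the translation-invariant model there are numerical studies [14].

We treat this model at arbitrary coupling. Fix $\theta\ne0$, $\lambda>0$ and $m>0$. Let $\Lambda$ be the square torus of side $L$, and keep the momenta in $\Gamma=\{k\in(2\pi/L)\mathbb Z^2:|k|\le N\}$, where $N\ge2$ and $L\ge N^2$. Let $\nu=\nu_{L,N}$ be the probability measure on real fields with action

$$
S=\int_\Lambda\Big[\tfrac12(\nabla\phi)^2+\tfrac12(m^2-2\lambda c)\phi^2+\tfrac\lambda4\,\phi*\phi*\phi*\phi\Big],\qquad c=\frac1{L^2}\sum_{k\in\Gamma}\frac1{k^2+m^2}. \tag{1.1}
$$

We regard $\nu$ as a measure on periodic elements of $\mathcal S'(\mathbb R^2)$. The finite part of the bare squared mass is $m^2+(\lambda/\pi)\log m$. It takes every real value as $m$ varies, so deep double wells are included.

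Let $\mathcal O$ be the linear span of the observables $e^{i\phi(g)}$, with $g$ real, smooth and compactly supported. Let $\mathcal O_d$ be the span of those with $g$ supported in $x_0>d$. We write $\phi^a=\phi(\cdot+a)$ and $(T_aF)(\phi)=F(\phi^a)$. With $u=(1,0)$, we put $D=1-T_{-u}$, and we denote the reflection $x_0\to-x_0$ by $\Theta$. We will prove the following.

**(A)** *The measures $\nu_{L,N}$ are tight. Every limit point $\mu$ as $N\to\infty$ is translation invariant, has finite fourth moments, and is not Gaussian.*

**(B)** *For every such $\mu$ and every $n\ge1$, there are $B\in\mathcal O$, $\beta>0$, times $t_i\to\infty$ and real $g_i\in C_c^\infty$ supported in $x_0>t_i$, such that*

$$
\big|E_\mu\big[e^{i\phi(g_i)}\,D^nB\big]\big|\ge\beta\,t_i^{-2}. \tag{1.2}
$$

**(C)** *For every such $\mu$ and every $d\ge0$, the inequality*

$$
E_\mu\big[\,\overline{\Theta F}\,F\,\big]\ge0 \tag{1.3}
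$$

*fails for some $F\in\mathcal O_d$.*

For $d=0$, (1.3) is the axiom of reflection positivity for measures [3]. The three statements hold for any direction of time, and for the class of nonlocal counterterms (2.9) below.

The construction is in the spirit of the variational method of Barashkov and Gubinelli [15], with Talagrand's inequality [16] in place of stochastic control. That inequality has been used for commutative fields in [17]. The proof of (B) relies on the familiar picture of a fast quantum as a dipole [18].

We begin with the estimates needed to handle the $*$-product.

## 2. The Quartic Interaction on the Moyal Plane

For plane waves $e_p(x)=e^{ip\cdot x}$, the product is

$$
e_p*e_k=e^{-\frac i2\tilde p\cdot k}\,e_{p+k},\qquad \tilde p=\theta(-p_1,p_0). \tag{2.1}
$$

Hence

$$
e_p*g=e_p\,g(\cdot-\tilde p/2),\qquad g*e_p=e_p\,g(\cdot+\tilde p/2),\qquad e_p*g*e_{-p}=g(\cdot-\tilde p). \tag{2.2}
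$$

The Weyl map $\mathrm{Op}$ turns $*$ into the operator product on $L^2(\mathbb R)$ and real functions into self-adjoint operators [19]. It satisfies $\int f*g=\int fg=2\pi|\theta|\,\mathrm{Tr}\,\mathrm{Op}(f)\mathrm{Op}(g)$, so the integral is cyclic. The quantity $[g]=2\pi|\theta|\,\mathrm{Tr}|\mathrm{Op}(g)|$ is a continuous seminorm on Schwartz space.

We identify a trigonometric polynomial $y=\sum y_ke_k$ on $\Lambda$ with $\mathrm{Op}(y)$. Powers and absolute values of such polynomials are meant in the operator sense. In the $C^*$-algebra they generate, the average of $y$ over translations is $\tau(y)\mathbf 1$, where $\tau$ is a faithful tracial state and $\tau(\sum y_ke_k)=y_0$. For random $y$, we set

$$
\|y\|_r=\big(E\,\tau|y|^r\big)^{1/r}.
$$

For scalar random variables this is the usual norm. These norms increase with $r$ and obey the Hölder and interpolation inequalities [20]. Translations preserve them, so convolution with a function is bounded by the $L^1$ norm of that function.

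Suppose that $y$ is real with a translation-invariant law, and that $g$ is a real Schwartz function. Then $y(g)=\int_{\mathbb R^2}yg$ obeys

$$
\|y(g)\|_r\le[g]\,\|y\|_r,\qquad r\ge1. \tag{2.3}
$$

To see this, diagonalize $\mathrm{Op}(g)=\sum s_i|\zeta_i\rangle\langle\zeta_i|$, so that $y(g)=2\pi|\theta|\sum s_i\langle\zeta_i,y\zeta_i\rangle$. Jensen's inequality and averaging over translations give $E|\langle\zeta_i,y\zeta_i\rangle|^r\le E\langle\zeta_i,|y|^r\zeta_i\rangle=\|y\|_r^r$, and (2.3) follows.

In what follows, constants $C$ are independent of $L$, $N$ and of the parameters $j$, $a$ introduced below. We write $\omega=(-\Delta+m^2)^{1/2}$ and $\omega_k=(k^2+m^2)^{1/2}$.

Fix a smooth radial function $0\le\psi\le1$, equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$. Let $M_j$ be the Fourier multiplier $\psi(2^{-j}k)$ for $j\ge0$, and let $M_{-1}=0$. The $M_j$ are uniformly bounded in every $\|\cdot\|_r$. If $y$ has no momenta below $2^{j-3}$, or if $j=0$, interpolation gives

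$$
\|y\|_3\le\|y\|_2^{1/3}\|y\|_4^{2/3}\le C\,2^{-j/3}\|\omega y\|_2^{1/3}\|y\|_4^{2/3}. \tag{2.4}
$$

Let $Z$ be the free field with momenta in $\Gamma$, so that $E|Z_k|^2=L^{-2}\omega_k^{-2}$, and let $\gamma$ be its law. In Wick's theorem for $E\,\tau(Z^r)$, the propagators are positive and the Moyal phases have modulus one. Thus, for even $r$,

$$
\|Z\|_r^r\le(r-1)!!\,\|Z\|_2^r. \tag{2.5}
$$

The same holds after any real even Fourier multiplier is applied to $Z$.

With $Z'$ an independent copy of $Z$, Wick ordering is given by

$$
:\!\tau(\phi^4)\!:\;=E_{Z'}\,\tau\big((\phi+iZ')^4\big)=\tau(\phi^4)-4c\,\tau(\phi^2)-2\sum_{p\in\Gamma}\Pi(p)|\phi_p|^2+\text{const}, \tag{2.6}
$$

where

$$
\Pi(p)=L^{-2}\sum_{k\in\Gamma}e^{i\tilde p\cdot k}\,\omega_k^{-2} \tag{2.7}
$$

is the nonplanar tadpole. Therefore $d\nu=\mathcal Z^{-1}e^{-V}d\gamma$, with

$$
V=V_4+V_2,\qquad V_4=\frac{\lambda L^2}4:\!\tau(\phi^4)\!:\,,\qquad V_2=\frac{L^2}2\sum_{p\in\Gamma}R(p):\!|\phi_p|^2\!: \tag{2.8}
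$$

and $R=\lambda\Pi$. Since $\tau(\phi^4)\ge\tau(\phi^2)^2$, this finite-dimensional measure has moments of all orders.

We will use only that $R$ is real and even, and that

$$
R(p)\ge-C,\qquad L^{-2}\sum_{p\in\Gamma}R(p)^2\,\omega_p^{-2}\le C. \tag{2.9}
$$

Our results hold for every such $R$. The choice $R=0$ subtracts the nonplanar tadpole completely.

### 2.1 The Treatment of the Nonplanar Tadpole

We must check (2.9) for $\Pi$. Consider

$$
\Pi_\infty(p)=\int_{|k|\le N}\frac{d^2k}{(2\pi)^2}\,\frac{e^{i\tilde p\cdot k}}{\omega_k^2}=\frac1{2\pi}\int_0^NJ_0(r|\tilde p|)\,\frac{r^2}{r^2+m^2}\,\frac{dr}r .
$$

For $p\in\Gamma$, the $k$-gradient of the integrand is at most $CN\omega_k^{-2}$. The lattice cells meeting the circle $|k|=N$ have total area at most $CN/L$. Hence

$$
|\Pi(p)-\Pi_\infty(p)|\le C\,\frac{N\log N}L\le C\,\frac{\log N}N .
$$

Since $J_0>0$ on $[0,1]$, the integral of $J_0(s)/s$ over any interval in $(0,\infty)$ is at least $-\int_1^\infty|J_0(s)|\,ds/s$, which is finite. The factor $r^2/(r^2+m^2)$ increases from $0$ and stays below $1$. Writing it as the integral of its derivative, we get $\Pi_\infty\ge-C$. This proves the first condition.

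Next, $|\nabla\Pi_\infty|\le CN$, so $\Pi_\infty$ varies by at most $C/N$ on a cell. Plancherel's theorem gives $\int\Pi_\infty^2\,d^2p\le(4\pi\theta^2m^2)^{-1}$. Thus

$$
L^{-2}\sum_{p\in\Gamma}\Pi(p)^2\omega_p^{-2}\le C\int\Pi_\infty^2\,d^2p+C\,\frac{(\log N)^3}{N^2}\le C,
$$

which is the second condition.

## 3. Removal of the Cutoffs

### 3.1 Stability

Choose real Fourier coordinates $\xi$ in which $\gamma$ is the standard Gaussian, and order them by increasing $|k|$. Let $\mathcal T$ be the increasing triangular (Knothe) map that sends $\gamma$ to $\nu$. Talagrand's inequality, in its form for triangular maps [16], states that $E|\mathcal T(\xi)-\xi|^2\le2\,\mathrm{Ent}(\nu|\gamma)$, where $\mathrm{Ent}$ is the relative entropy.

We can therefore realize $\nu$ as the law of $\phi=Z+v$, where $v_k$ depends only on the $Z_l$ with $|l|\le|k|$. Since $E_\gamma V=0$, Jensen's inequality gives $\mathcal Z\ge1$. Hence

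$$
\tfrac12L^2\|\omega v\|_2^2\le\mathrm{Ent}(\nu|\gamma)=-E_\nu V-\log\mathcal Z\le-E_\nu V. \tag{3.1}
$$

We will show that $\mathcal E=\|\omega v\|_2^2+\|v\|_4^4$ is bounded.

Put $W=Z+iZ'$ and $\Phi(W,y)=\tau((W+y)^4)-\tau(y^4)$. By (2.6),

$$
E_\nu:\!\tau(\phi^4)\!:\;=\|v\|_4^4+E\,\Phi(W,v).
$$

Let $W_{\le j}$ be the part of $W$ with $|k|\le2^j$. The remainder $W-W_{\le j}$ is independent of $W_{\le j}$, $M_jv$ and $M_{j-1}v$. Also $E[W_kW_l]=0$ for all $k,l$, so every nonconstant monomial in the Fourier coefficients of the remainder has mean zero. For the same reason $E\,\Phi(W,0)=0$. We can thus telescope in $j$ and drop the remainder from each term:

$$
E\,\Phi(W,v)=\sum_{j\ge0}E\big[\Phi(W_{\le j},M_jv)-\Phi(W_{\le j},M_{j-1}v)\big]. \tag{3.2}
$$

Each bracket is a sum of a fixed number of traces of four factors. In each trace, one factor is $(M_j-M_{j-1})v$, one is $W_{\le j}$, and the other two are among $W_{\le j}$, $M_jv$ and $M_{j-1}v$. We apply Hölder's inequality with the respective exponents $3,6,4,4$. By (2.5), $\|W_{\le j}\|_6\le C(1+j)^{1/2}$. By (2.4), the $j$-th term is then bounded by

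$$
C\,2^{-j/3}(1+j)^{3/2}\,\|\omega v\|_2^{1/3}\|v\|_4^{2/3}(1+\|v\|_4)^2 .
$$

Summing over $j$ gives

$$
L^{-2}E_\nu V_4\ge\tfrac\lambda4\|v\|_4^4-C(1+\mathcal E)^{5/6}. \tag{3.3}
$$

The second condition in (2.9) says that $\|RZ\|_2\le C$, with $R$ acting as a multiplier. Using the first condition as well, we get

$$
L^{-2}E_\nu V_2\ge-\|RZ\|_2\|v\|_2-C\|v\|_2^2\ge-C(1+\mathcal E)^{1/2}. \tag{3.4}
$$

Inserting (3.3) and (3.4) in (3.1) yields $\mathcal E\le C(1+\mathcal E)^{5/6}$. Therefore

$$
\|\omega v\|_2+\|v\|_4\le C,\qquad E_\nu V_4\ge-CL^2,\qquad E_\nu V_2\ge-CL^2. \tag{3.5}
$$

From now on we translate $Z$ and $v$ together by an independent uniform point of $\Lambda$. Their joint law becomes translation invariant, while (3.5) and the laws of $Z$ and $\phi$ are unchanged.

### 3.2 The Mean Square Force

Let $G=\sum_{k\in\Gamma}G_ke_k$ be the gradient of $V$ in $L^2(\Lambda)$. Then $|\nabla_\xi V|^2=L^2\sum|G_k|^2\omega_k^{-2}$. The Wick polynomials $V_4$ and $V_2$ are eigenfunctions of the number operator $-\Delta_\xi+\xi\cdot\nabla_\xi$, with eigenvalues $4$ and $2$. Gaussian integration by parts gives

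$$
E_\nu|\nabla_\xi V|^2=-\mathcal Z^{-1}\int\nabla_\xi V\cdot\nabla_\xi e^{-V}\,d\gamma=-E_\nu[4V_4+2V_2].
$$

By (3.5), we conclude that

$$
\sum_{k\in\Gamma}\omega_k^{-2}\,E_\nu|G_k|^2\le C. \tag{3.6}
$$

Because $\int d^2k/\omega_k^2$ diverges, (3.6) will force the interaction to be weak on suitable wave packets of high momentum, however large $\lambda$ is.

### 3.3 The Limiting Measures

By (2.3) and (3.5), $\|\phi(g)\|_4\le\|Z(g)\|_4+C[g]$. The variance of $Z(g)$ is $L^{-2}\sum_\Gamma|\hat g(k)|^2\omega_k^{-2}$, where $\hat g(k)=\int e_{-k}\,g$. So $\|\phi(g)\|_4$ is bounded by a fixed Schwartz seminorm of $g$.

Let $h_\alpha$ be the Hermite functions, and put $|\phi|_{-r}^2=\sum(1+|\alpha|)^{-r}\phi(h_\alpha)^2$. For large $r$ we obtain

$$
E_\nu|\phi|_{-r}^4\le C. \tag{3.7}
$$

Balls for $|\cdot|_{-r}$ are compact for $|\cdot|_{-r-1}$, so the measures are tight. We fix a sequence with $N\to\infty$ along which $\nu$ converges weakly to $\mu$, and we write $\nu\to\mu$ for limits along it. The measure $\mu$ inherits translation invariance and (3.7). This proves (A), except for non-Gaussianity, which is shown in Section 4.4.

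Let $\mathcal Q$ be the space of real quadratic forms in $\phi$ with Schwartz kernels. Its elements are continuous for $|\cdot|_{-r-1}$ and bounded in $L^2(\nu)$ by (3.7). Hence $E_\nu[QF]\to E_\mu[QF]$ for $Q\in\mathcal Q$ and $F\in\mathcal O$.

We need one more property of $\mu$. If $\hat f\in C_c^\infty$ and $N$ is large, the periodization $f^\Lambda=L^{-2}\sum\hat f(k)e_k$ has its momenta in $\Gamma$. We denote the derivative along $f^\Lambda$ by $\partial_f$, extended complex linearly in $f$. Thus $\partial_fV=G(f)$, and translation invariance gives

$$
E_\nu|\partial_fV|^2=\sum_{k\in\Gamma}E_\nu|G_k|^2\,|\hat f(k)|^2. \tag{3.8}
$$

Let $h$ be real with $\hat h\in C_c^\infty$. Let $F$ be a smooth function of finitely many $\phi(g)$, bounded together with its derivatives. Integration by parts and (3.6)–(3.8) give

$$
|E_\nu\,\partial_hF|=\big|E_\nu\big[(\phi(\omega^2h)+\partial_hV)F\big]\big|\le C_h\sup|F| .
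$$

We let $\nu\to\mu$ and integrate along $h$:

$$
\big|E_\mu[F(\phi+th)-F(\phi)]\big|\le C_h|t|\sup|F|. \tag{3.9}
$$

This bounds a total variation norm, so it extends to all bounded measurable $F$.

Now any $Q\in\mathcal Q$ satisfies $Q(\phi+th)+Q(\phi-th)-2Q(\phi)=2t^2Q(h)$. So at least one of $\phi$ and $\phi\pm th$ lies in the set $\Omega=\{|Q|\ge t^2|Q(h)|/2\}$. By (3.9), $1\le3\mu(\Omega)+2C_h|t|$. Taking $t=1/(4C_h)$ gives $\mu(\Omega)\ge1/6$, and hence $|Q(h)|\le192\,C_h^2\,E_\mu|Q|$. By the Hahn–Banach theorem, there is a real $\Psi_h\in L^\infty(\mu)$ with

$$
E_\mu[Q\,\Psi_h]=Q(h)\qquad\text{for all }Q\in\mathcal Q. \tag{3.10}
$$

## 4. Dipoles and Long-Range Correlations

Fix a real Schwartz function $\chi\neq0$ with $\hat\chi$ supported in $|k|\le\frac12$, and put $w=\chi*\chi$. Then $w$ is real, $\int w=\int\chi^2>0$, and $\hat w$ is supported in $|k|\le1$. For $a\in\mathbb R^2$, define $P$ by $\tilde P=-a$, which is possible because $\theta\ne0$. Let

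$$
f=f_a=\chi*e_P=e_P\,\chi(\cdot-a/2). \tag{4.1}
$$

This is a wave packet with momentum of size $|a|/|\theta|$, centred at $a/2$. By (2.2),

$$
f*\bar f=w,\qquad\bar f*f=w(\cdot-a). \tag{4.2}
$$

So the packet interacts as a dipole with ends at $0$ and $a$. We will send its centre to late times while one end stays at the origin.

### 4.1 The Second Variation along a Dipole

Define

$$
q(\phi)=\int w*\phi*\phi,\qquad b(\phi,\phi')=\int\phi*\chi*\phi'*\chi,\qquad:\!q\!:\;=q-E\,q(Z)=q-c\int w .
$$

From (2.2) we find

$$
b(e_p,e_l)=\int e^{i(p+l)\cdot x}\,\chi\Big(x-\frac{\tilde p-\tilde l}4\Big)\,\chi\Big(x+\frac{\tilde p-\tilde l}4\Big)\,d^2x .
$$

This is a Schwartz function of $(p,l)$, so $b$ has a Schwartz kernel. By (3.7) and translation invariance,

$$
\|b(\phi,\phi^a)\|_2\le C\qquad\text{for all }a. \tag{4.3}
$$

We claim that, for fixed $a$,

$$
H_a:=\partial_f\partial_{\bar f}V=\lambda\big[:\!q\!:(\phi)+:\!q\!:(\phi^a)+b(\phi,\phi^a)\big]+r_a+o(1). \tag{4.4}
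$$

Here $o(1)$ tends to zero in $L^2(\nu)$ as $N\to\infty$, and $r_a$ is the constant $L^{-2}\sum_\Gamma(R-\lambda\Pi)(k)|\hat f(k)|^2$.

To check this, use (2.6) to write $V$, up to a constant, as

$$
\frac\lambda4\int_\Lambda\phi^4-\lambda c\int_\Lambda\phi^2+\frac{L^2}2\sum_{p\in\Gamma}(R-\lambda\Pi)(p)\,|\phi_p|^2 .
$$

The last term gives $r_a$. If we integrate over the plane and use $f$ in place of $f^\Lambda$, the first two give

$$
\lambda\int\big[(f*\bar f+\bar f*f)*\phi*\phi+\phi*f*\phi*\bar f\,\big]-2\lambda c\int w .
$$

By (2.2) and (4.2), this is the first term of (4.4).

It remains to bound the error of this replacement. On the torus, the coefficient of $\phi_p\phi_l$ is a lattice sum over $k$ of $\hat f(k)\hat{\bar f}(-p-l-k)$ times phases. On the plane, it is the corresponding integral. The exponents of the phases are affine in $k$, with gradients $O(N)$. By Poisson summation, the sum and the integral differ by $O((N/L)^r)=O(L^{-r/2})$ for every $r$, uniformly in $p,l\in\Gamma$. The mass term has an error of the same order. Finally, $\sum|\phi_p||\phi_l|\le CL^3\tau(\phi^2)$ and $\|\tau(\phi^2)\|_2\le\|\phi\|_4^2\le C\log N$. This proves (4.4).

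### 4.2 The End of the Dipole

The kernel of $q$ is not a Schwartz function, so we approximate $q$ by $q_j(\phi)=q(M_j\phi)$, which belongs to $\mathcal Q$. Put $:\!q_j\!:\;=q_j-E\,q_j(Z)$. We will show that, under $\nu$,

$$
\big\|:\!q\!:-:\!q_j\!:\big\|_{3/2}\le C\,2^{-j/3},\qquad j\ge2. \tag{4.5}
$$

The momentum kernel of $q_{j+1}-q_j$ is bounded uniformly in $j$. It vanishes unless $|p+l|\le1$ and $2^{j-2}\le|p|,|l|\le2^{j+1}$. By Wick's theorem, the variance of $(q_{j+1}-q_j)(Z)$ is therefore at most $C\,2^{2j}\,2^{-4j}$.

The multiplier $M_j'=M_{j+2}-M_{j-2}$ equals $1$ on these momenta, so we may insert it on both arguments of the form. The terms of $(q_{j+1}-q_j)(Z+v)$ which contain $v$ then add up to $(y_{j+1}-y_j)(w)$, where, for $i=j,j+1$,

$$
y_i=Z^{(i)}*v^{(i)}+v^{(i)}*Z^{(i)}+v^{(i)}*v^{(i)},\qquad Z^{(i)}=M_iM_j'Z,\quad v^{(i)}=M_iM_j'v .
$$

We have $\|Z^{(i)}\|_3\le C$ by (2.5), and $\|v^{(i)}\|_3\le C2^{-j/3}$ by (2.4) and (3.5). Hence $\|y_i\|_{3/2}\le C2^{-j/3}$. The $y_i$ are real and have translation-invariant laws, so (2.3) applies. It follows that $\|:\!q_{j+1}\!:-:\!q_j\!:\|_{3/2}\le C2^{-j/3}$. At fixed $N$ we have $q_j=q$ for large $j$, and summing gives (4.5).

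Since $:\!q_2\!:$ is bounded in $L^2(\nu)$, we also get

$$
\|:\!q\!:\|_{3/2}\le C,\qquad\|:\!q_j\!:\|_{3/2}\le C\quad(j\ge2). \tag{4.6}
$$

### 4.3 An Observable that Detects the Dipole

Fix $n\ge1$, and let $D^\dagger=1-T_u$ be the adjoint of $D$. The sequence $q(\chi^{lu})=\int|\chi^{lu}*\chi|^2$, with $l\in\mathbb Z$, is positive at $l=0$ and tends to zero at infinity. It is therefore not a polynomial in $l$, and its $n$-th difference does not vanish identically. So there is a translate $h$ of $\chi$ with

$$
\kappa=\big((D^\dagger)^nq\big)(h)\ne0 .
$$

For $j\ge2$, consider the element of $\mathcal Q$ given by

$$
Q_{a,j}(\phi)=q_j(\phi)+q_j(\phi^a)+b(\phi,\phi^a).
$$

On translates of $\chi$ we have $q_j=q$, and the last two terms tend to zero as $|a|\to\infty$. Putting $\Psi=\Psi_h/\kappa$, we get from (3.10)

$$
\lim_{|a|\to\infty}E_\mu\big[\Psi\,(D^\dagger)^nQ_{a,j}\big]=1. \tag{4.7}
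$$

The operator $D^\dagger$ annihilates constants. By (4.3) and (4.6), $(D^\dagger)^nQ_{a,j}$ is thus bounded in $L^{3/2}(\nu)$ uniformly in $a$, $j$ and the cutoffs. By Fatou's lemma, the same bound holds under $\mu$. Since $\mathcal O$ is dense in $L^3(\mu)$, we can choose a real $B\in\mathcal O$ such that replacing $\Psi$ by $B$ changes the expectation in (4.7) by at most $1/4$, for all $a$ and $j$.

Put $B'=D^nB$. Translation invariance gives $E_\nu B'=E_\mu B'=0$. Using (4.5), we now fix $j$ so large that $2\,\|:\!q\!:-:\!q_j\!:\|_{3/2}\,\sup|B'|\le1/4$.

For large $|a|$, we have $E_\mu[Q_{a,j}B']=E_\mu[B\,(D^\dagger)^nQ_{a,j}]\ge1/2$. The constants in (4.4) do not contribute to $E_\nu[H_aB']$. Hence

$$
\liminf_{\nu\to\mu}E_\nu[H_aB']\ge\lambda/4\qquad\text{for all large }|a|. \tag{4.8}
$$

Thus one fixed local observable detects the dipole, however distant its centre is.

### 4.4 The Correlation

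We first select dipoles on which the force is small. Let

$$
\varepsilon_\nu(a)=\sum_{k\in\Gamma}\Big[E_\nu|G_k|^2+L^{-2}\big(R(k)-\lambda\Pi(k)\big)^2\Big]\,|\hat\chi(k-P)|^2 .
$$

Since $|\hat f(k)|=|\hat\chi(k-P)|$, (3.8) and the Schwarz inequality give

$$
E_\nu|\partial_fV|^2\le\varepsilon_\nu(a),\qquad r_a^2\le C\,\varepsilon_\nu(a). \tag{4.9}
$$

By (3.6), (2.9) and Section 2.1, $\int\varepsilon_\nu(a)(1+a^2)^{-1}d^2a\le C$. Fatou's lemma gives the same bound for $\liminf_{\nu\to\mu}\varepsilon_\nu(a)$. But $(1+a^2)^{-1}$ is not integrable on the cone $a_0\ge|a_1|$. So this cone contains points $a^{(i)}\to\infty$ with $\liminf\varepsilon_\nu(a^{(i)})<1/i$.

Take $a=a^{(i)}$ with $i$ large. We pass to a subsequence of cutoffs, depending on $i$, along which $\varepsilon_\nu(a)\le1/i$. Far enough along it, (4.3), (4.4), (4.6) and (4.9) give

$$
\|H_a\|_{3/2}\le C. \tag{4.10}
$$

Write $f=f_1+if_2$ with $f_\alpha$ real, and put $\partial_\alpha=\partial_{f_\alpha}$ and $X_\alpha=\phi(\omega^2f_\alpha)$. The supports of $\hat f(k)$ and $\hat f(-k)$ are disjoint. Hence $\partial_\alpha X_{\alpha'}=\sigma^2\delta_{\alpha\alpha'}$, where

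$$
\sigma^2=\tfrac12L^{-2}\sum_k\omega_k^2|\hat f(k)|^2\le Ca^2 .
$$

Integration by parts gives $E_\nu X_\alpha^2=\sigma^2-E_\nu[X_\alpha\partial_\alpha V]$, so that $\|X_\alpha\|_2\le C|a|$.

For $s\in\mathbb R^2$, define

$$
U(s)=e^{\sigma^2s^2/2}\,E_\nu\big[e^{is\cdot X}B'\big],\qquad U(0)=0 .
$$

The Gaussian identity $E_\gamma[X_\alpha F]=E_\gamma[\partial_\alpha F]$ implies

$$
\frac{\partial}{\partial s_\alpha}\Big(e^{\sigma^2s^2/2}E_\gamma[e^{is\cdot X}F]\Big)=i\,e^{\sigma^2s^2/2}E_\gamma[e^{is\cdot X}\partial_\alpha F].
$$

We apply it twice, starting from $F=B'e^{-V}/\mathcal Z$, and sum over $\alpha$. The result is the exact relation

$$
\Delta_sU=e^{\sigma^2s^2/2}\,E_\nu\Big[e^{is\cdot X}\Big(H_aB'-|\partial_fV|^2B'+\sum_\alpha\big(2\,\partial_\alpha V\,\partial_\alpha B'-\partial_\alpha^2B'\big)\Big)\Big]. \tag{4.11}
$$

Restrict $s$ to the disc $|s|\le\eta/|a|$, with $0<\eta\le1$. From $|e^{ix}-1|^3\le2x^2$ we get

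$$
\big\|e^{\sigma^2s^2/2+is\cdot X}-1\big\|_3\le C\eta^{2/3}.
$$

By (4.10), the first term of (4.11) therefore differs from $E_\nu[H_aB']$ by at most $C\eta^{2/3}\sup|B'|$. We fix $\eta$, independently of $i$, so that this is below $\lambda/16$.

The other terms tend to zero uniformly on the disc when first $\nu\to\mu$ and then $i\to\infty$. Indeed, $E_\nu|\partial_fV|^2\le1/i$. Also, $\partial_\alpha$ multiplies each exponential $e^{i\phi(g)}$ in $B'$ by a constant of modulus $|\int f_\alpha^\Lambda g|$. This converges to $|\int f_\alpha g|$, which vanishes as the packet moves away.

By (4.8), we conclude that $\mathrm{Re}\,\Delta_sU\ge\lambda/8$ on the disc, for large $i$ and far enough along the subsequence. Then $\mathrm{Re}\,U-\lambda s^2/32$ is subharmonic and vanishes at $0$. So the mean of $\mathrm{Re}\,U$ on the boundary circle is at least $\lambda\eta^2/(32a^2)$.

The factor $e^{\sigma^2s^2/2}$ is constant and bounded on that circle. We divide by it and let $\nu\to\mu$, using dominated convergence. For some $s$ on the circle, the function $g=\omega^2(s_1f_1+s_2f_2)$ then satisfies

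$$
\big|E_\mu\big[e^{i\phi(g)}B'\big]\big|\ge\beta'\,|a|^{-2}, \tag{4.12}
$$

with $\beta'>0$ independent of $i$.

Since $\omega^2$ is a differential operator, $g$ is still concentrated near $a/2$. Let $g_i(x)=g(x)\,\psi\big(8(x-a/2)/|a|\big)$. Every Schwartz seminorm of $g-g_i$ decreases faster than any power of $|a|$. By (3.7), the bound (4.12) thus holds for $g_i$ with $\beta'/2$ in place of $\beta'$, once $i$ is large. As $a_0\ge|a|/\sqrt2$, the support of $g_i$ lies in $x_0>t_i:=|a|/5$. This proves (B).

We can now complete (A). The covariance of $\mu$ is the Fourier transform of a tempered measure. The function $\hat g$ is $O(|a|)$ and is supported within distance $\frac12$ of $\pm P$. So the covariance $z$ of $\phi(g)$ with any fixed $\phi(g')$ decreases faster than any power of $|a|$. If $\mu$ were Gaussian, we would have

$$
\big|E_\mu[e^{i\phi(g)}e^{i\phi(g')}]-E_\mu[e^{i\phi(g)}]\,E_\mu[e^{i\phi(g')}]\big|\le|e^{-z}-1| .
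$$

Since $E_\mu B'=0$, this would contradict (4.12).

## 5. The Loss of Reflection Positivity

Slow decay alone does not contradict reflection positivity, as massless theories show. What reflection positivity requires is that each difference in time gain one more power of the distance. This is why we proved (B) for every $n$.

Suppose that (1.3) holds on $\mathcal O_d$. We recall the standard construction of the transfer matrix [3]. The form $\langle F,F'\rangle=E_\mu[\overline{\Theta F}F']$ is positive semidefinite on $\mathcal O_d$, and its seminorm obeys $\|F\|\le\sup|F|$. For $t\ge0$, the map $T_{tu}$ preserves $\mathcal O_d$, and translation invariance makes it symmetric for this form. Hence

$$
\|T_{tu}F\|^2\le\|F\|\,\|T_{2tu}F\| .
$$

Iterating this and using the bound by $\sup|F|$, we get $\|T_{tu}F\|\le\|F\|$. So $K=T_u=(T_{u/2})^2$ defines an operator with $0\le K\le1$ on the associated Hilbert space.

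Take $B$, $g_i$ and $t_i$ from (B). Choose $l$ so large that $F=\overline{\Theta T_{-lu}B}$ lies in $\mathcal O_d$, and let $k_i$ be the integer part of $t_i-l-d$. For large $i$ we can write $T_{-lu}e^{i\phi(g_i)}=K^{k_i}A_i$, with $A_i\in\mathcal O_d$ and $|A_i|=1$. Since $\Theta T_{-u}=T_u\Theta$,

$$
E_\mu\big[e^{i\phi(g_i)}D^nB\big]=\big\langle(1-K)^nF,\;K^{k_i}A_i\big\rangle .
$$

The spectral theorem now gives

$$
\big|E_\mu\big[e^{i\phi(g_i)}D^nB\big]\big|\le\sup|B|\,\max_{0\le x\le1}(1-x)^nx^{k_i}\le\Big(\frac n{k_i}\Big)^n\sup|B|. \tag{5.1}
$$

For $n=3$ the right side is $O(t_i^{-3})$, which contradicts (1.2). This proves (C).

No step has used the orientation of the torus relative to the time axis, and the $*$-product is invariant under rotations. The results therefore hold for every direction of time.

## 6. Discussion and Outlook

The ordinary $\phi^4_2$ theory is reflection positive [3]. We have shown that its Moyal deformation has continuum, infinite-volume limits and that all those constructed here lose this property, however small $\theta\neq0$ is and whatever the coupling. This establishes the expectation of [4] for the interacting functional integral. Statement (C) goes further, since it excludes the hope that positivity returns once a layer of width $\sqrt{|\theta|}$, or of any finite width, is left out around the line of reflection. A dipole of sufficiently high momentum reaches across any such layer.

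The obstruction comes from the quartic vertex, which is why no counterterm in the class (2.9) removes it. It does not apply to the real-time twisted fields of [4] or to the unitary perturbation theories of [21], which are not defined by this measure.

Several questions remain open. We have not shown that the limit $\mu$ is unique, and we have not controlled its Schwinger functions beyond fourth order. The condition $L\ge N^2$ excludes the scaling $L\propto N$ of the matrix simulations [14]. Above two dimensions the dipoles are still present whenever $\theta_{0i}\neq0$, but the bound (3.6) is not expected to hold, and a different control of the force on fast modes will be needed.
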